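\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1\rangle}

\title{On the exponentially small part of Landau-Zener transitions for dephasing Lindbladians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a two-level system that is driven through a Landau-Zener avoided crossing while it dephases in the instantaneous energy basis. For dephasing rates with $n$ bounded derivatives we obtain the transition probability up to an error of the optimal order $\epsilon^{2n}$ in the adiabatic parameter. For a class of analytic rates, which contains all constant ones, we obtain it up to an error smaller than the Landau-Zener exponential itself. Dephasing turns out to multiply that exponential by an oscillating factor and by an error function.
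\end{abstract}

\section{Introduction}

An open system that is driven slowly through an avoided crossing can leave its ground state in two ways. It can tunnel coherently, which is exponentially unlikely. It can also be excited by an environment that monitors its energy, which happens with a probability proportional to the speed of the driving. This article is about how the two effects combine. To answer that question one has to compute the second effect with an accuracy that resolves the first.

We work with the model of Fraas and H\"anggli \cite{FH}. The Hamiltonian is
\begin{equation*}
H_s=\frac12\begin{pmatrix}s&g\\ g&-s\end{pmatrix},\qquad (g>0),
\end{equation*}
with eigenprojections $P_s^\pm$ and gap $\Delta_s=\sqrt{s^2+g^2}$. The state obeys $\epsilon\dot\rho=\mathcal L_s\rho$, where
\begin{equation}\label{lindblad}
\mathcal L_s\rho=-i[H_s,\rho]-\gamma_s\Delta_s\,(P_s^+\rho P_s^-+P_s^-\rho P_s^+).
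\end{equation}
The dimensionless function $\gamma_s\ge0$ will be called the \emph{\textbf{rate}}. In \cite{FH} the dissipator is written as a double commutator with $\operatorname{sgn}(H_s)|H_s|^{1/2}$, which is the same operator. If $\mathcal U_\epsilon(s,s')$ is the propagator, the \emph{\textbf{transition probability}} is
\begin{equation*}
p=\lim_{T\to\infty}\tr\bigl(P_T^+\,\mathcal U_\epsilon(T,-T)P_{-T}^-\bigr).
\end{equation*}
Throughout we use the large parameters
\begin{equation*}
k=\frac{g^2}{\epsilon},\qquad \xi=\frac{\pi g^2}{2\epsilon}.
\end{equation*}

Without dephasing, the formula of Landau and Zener \cite{La,Ze} states that $p=e^{-\xi}$. With dephasing, Avron, Fraas, Graf and Grech \cite{AFGG11} found $p=c_0k^{-1}+O(\epsilon^2)$, where
\begin{equation}\label{c0}
c_0=\frac{g^4}{2}\int_{-\infty}^\infty\frac{\gamma_s}{1+\gamma_s^2}\,\frac{\mathrm{d}s}{\Delta_s^5}.
\end{equation}
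The main theorem of \cite{FH} joins the two. If $\gamma_s$ and its first two derivatives are bounded and continuous, then
\begin{equation}\label{FHformula}
p=e^{-\xi}+c_0k^{-1}+O\bigl(\epsilon^2\sup\nolimits_s\gamma_s\bigr).
\end{equation}
Joye, Merkli and Spehner \cite{JMS} pointed out that the error in \eqref{FHformula} hides the first term unless the rate is exponentially small. The other results known to us also have errors that are powers of the small parameters. On finite time intervals, an expansion to all orders is given in \cite{AFGG12} and its second order is written out in \cite{KGMKM}. General weak dissipators are treated in \cite{Jo}.

We improve \eqref{FHformula} in two steps. The first concerns rates with $n$ bounded derivatives. We show that there are coefficients $c_j$ such that, with
\begin{equation}\label{pn}
p_n=\frac12-\frac12\exp\Bigl(-2\sum_{j=0}^{n-1}c_j\,k^{-2j-1}\Bigr),
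\end{equation}
one has
\begin{equation}\label{intro1}
p=e^{-\xi}+p_n+O(\|\gamma\|_n\,k^{-2n}).
\end{equation}
Here $\|\gamma\|_n$ is the $C^n$ norm, which for a rate of fixed shape is proportional to $\sup_s\gamma_s$. Only odd powers occur in the exponent, and each derivative of the rate gains two orders. Under the hypotheses of \cite{FH} the error thus drops from $\epsilon^2$ to $\epsilon^4$, and we show that this is optimal.

The second step is our main result. For analytic rates we let $n$ grow with $k$. When $\gamma_s=\gamma$ is constant and $N$ is an integer with $|2N-\xi|\le2$, the outcome is
\begin{equation}\label{intro2}
p=p_N+e^{-\xi}\Bigl(\cos(\gamma\xi)\,\erfc\bigl(\gamma\sqrt{\xi/2}\,\bigr)+O(\xi^{-1/2})\Bigr),
\end{equation}
uniformly in $\gamma\in[0,\infty)$. The Landau-Zener term is now larger than the error, and one can read off what dephasing does to it. For $\gamma\ll\xi^{-1}$ it is added to the incoherent contribution, as in \eqref{FHformula}. For $\gamma$ of order $\xi^{-1}$ it starts to oscillate and takes both signs. For $\gamma$ of order $\xi^{-1/2}$ it is switched off. For fixed $\gamma>0$, what is left after the series is cut at its smallest term is of the much smaller order $\xi^{-1/2}\exp(-\xi\sqrt{1+\gamma^2})$, and we determine its prefactor as well. Theorems~\ref{thm:analytic} and~\ref{thm:fixed} give these results for time-dependent rates. Section~\ref{sec:ext} treats weak dephasing in the model of \cite{AFGG11}, where $\gamma_s\Delta_s$ is constant.

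The error function in \eqref{intro2} is an instance of Berry's smoothing of the Stokes phenomenon \cite{Be89}. In Hamiltonian adiabatic theory that smoothing describes the build-up of a transition in time \cite{Be90,HJ,BT}, whereas here it takes place as a function of the dephasing. Our proofs adapt several known devices. Formula \eqref{intro1} rests on a stationary expression for $p$ in the manner of Kohn \cite{Ko}, combined with the comparison with the Hamiltonian evolution used in \cite{FH}. For \eqref{intro2} we use complex times as in \cite{JKP}, continue in $k$ by sectionally holomorphic scattering data as in \cite{BC}, and apply the Cauchy-Heine formula \cite{Ba}. The local problem at the complex crossing is solved by a Laplace transform as in \cite{BJL}.

\section{Preliminaries}

In this section we write the Lindblad equation as a system of three equations, continue that system to complex times, and construct the solutions from which its scattering data are built. The probability $p$ depends only on $k$ and on the function $x\mapsto\gamma_{gx}$, so we set $g=1$ in all proofs. The letters $C$ and $c$ denote positive constants that may change from line to line.

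\subsection{The moving frame}

Let $|+\rangle=(\cos\vartheta,\sin\vartheta)$ and $|-\rangle=(-\sin\vartheta,\cos\vartheta)$ be the eigenvectors of $H_s$, so that $2\dot\vartheta=-g/\Delta_s^2$. In terms of the matrix elements of $\rho$ in this basis, put
\begin{equation*}
Y=(Y_0,Y_+,Y_-)=(\rho_{--}-\rho_{++},\ \sqrt2\rho_{+-},\ \sqrt2\rho_{-+}).
\end{equation*}
We use $u=g^{-2}\int_0^s\Delta_{s'}\dd s'$ as the time variable, write $\gamma(u)$ for $\gamma_{s(u)}$, and denote $\mathrm{d}/\mathrm{d}u$ by a prime. The Lindblad equation becomes
\begin{equation}\label{system}
Y'=LY,\qquad L=-k\Lambda+hJ,\qquad \Lambda=\diag(\lambda_0,\lambda_+,\lambda_-),\qquad J=\begin{pmatrix}0&1&1\\-1&0&0\\-1&0&0\end{pmatrix},
\end{equation}
with
\begin{equation*}
\lambda_0=0,\qquad\lambda_\pm=\gamma\pm i,\qquad h=\frac{g^3}{\sqrt2\,\Delta^3}.
\end{equation*}
The function $h$ is even and $h^{(j)}=O(\jap u^{-3/2-j})$, where $\jap u=(1+|u|^2)^{1/2}$.

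Let $e_0,e_+,e_-$ be the standard basis, $\one=e_++e_-$, and $\Pi=\diag(0,1,1)$. A dot denotes the bilinear product on $\mathbb C^3$. The product $\tilde Y\cdot Y$ is constant if $Y$ solves \eqref{system} and $\tilde Y$ solves the \emph{\textbf{adjoint equation}}
\begin{equation}\label{adjoint}
\tilde Y'=-L^T\tilde Y=(k\Lambda+hJ)\tilde Y,
\end{equation}
which is \eqref{system} with $k$ replaced by $-k$.

For $k>0$ we have $(|Y|^2)'=-2k\gamma|\Pi Y|^2$. Hence the propagator $U(u',u)$ of \eqref{system} is a contraction for $u'\ge u$. Since $|Le_0|=|L^Te_0|=\sqrt2\,h$ is integrable, the limit defining $p$ exists, and
\begin{equation}\label{Z}
1-2p=\lim_{T\to\infty}e_0\cdot U(T,-T)e_0.
\end{equation}

\subsection{Complex times}

The gap vanishes at $s=\pm ig$, that is, at $u=\pm u_c$ with $u_c=i\pi/4$. Define
\begin{equation*}
G=\{s\in\mathbb C:\ |\Im s|<g+|\Re s|\},\qquad \Omega=\mathbb C\setminus\{tu_c:\ t\in\mathbb R,\ |t|\ge1\}.
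\end{equation*}

\begin{lemma}\label{lem:geometry}
Let $g=1$. The functions $s(u)$ and $h(u)$ extend holomorphically to $\Omega$, and $s(\Omega)\subset G$. On $\Omega$ we have $|h(u)|\le C\max_\pm|u\mp u_c|^{-1}$, and $h(u)=O(|u|^{-3/2})$ at infinity. As $u\to u_c$,
\begin{equation}\label{local}
h(u)=\frac{b}{u-u_c}+O(|u-u_c|^{-1/3}),\qquad s(u)-i=O(|u-u_c|^{2/3}),\qquad b=\frac1{3\sqrt2\,i}.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:geometry}.

\subsection{Jost solutions}

Fix $\psi\in(0,\pi/2)$ and let $K=\{-te^{i\alpha}:\ t\ge0,\ |\alpha|\le\psi\}$, a cone that opens to the left. For $j\in\{0,+\}$ and complex $k\ne0$ we look for solutions of \eqref{system} of the form $e^{-k\phi_j}y$ with $\phi_j'=\lambda_j$. The components of $y$ then satisfy
\begin{equation}\label{jost}
y_l'=-\mu_ly_l+h\,(Jy)_l,\qquad \mu_l=k(\lambda_l-\lambda_j),\qquad l\in\{0,+,-\}.
\end{equation}
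In the next lemma $h$ and $\gamma$ are arbitrary functions.

\begin{lemma}\label{lem:jost}
Let $u_0\in\mathbb C$, $\delta>0$, $\kappa\ge|k|$ and $w(u)=\delta+|u-u_0|$. Suppose that $h$ and $\gamma$ are holomorphic near $u_0+K$ and that on this cone
\begin{enumerate}
\item[(a)] $|h|\le C_0/w$ and $\kappa/C_0\le|k\lambda_\pm|\le C_0\kappa$;
\item[(b)] for each $l\neq j$, the values of $\arg\mu_l$ lie in a subinterval of $[-2\psi,2\psi]$ of length $2\psi$.
\end{enumerate}
There are $R$ and $C$, depending only on $C_0$ and $\psi$, such that the following holds if $\kappa\delta\ge R$.
\begin{enumerate}
\item[(i)] Equation \eqref{jost} has exactly one solution that is bounded on the cone and has $y_j\to1$ at infinity. It satisfies $|y-e_j|\le C/(\kappa w)$ and depends holomorphically on $k$ and on parameters in $\gamma$. Uniqueness also holds on each translate of $K$ contained in $u_0+K$.
\item[(ii)] Let $y^\circ$ be the solution for a second pair $h^\circ,\gamma^\circ$ satisfying the same hypotheses. If $|h-h^\circ|\le C_1w^{-1/3}$ and $|\gamma-\gamma^\circ|\le C_1w^{2/3}$, then $|y-y^\circ|\le CC_1\kappa^{-1}w^{-1/3}$.
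\end{enumerate}
\end{lemma}

\begin{proof}
By (b), for $l\ne j$ there is a number $\eta_l$ of modulus one with $|\arg\eta_l|\le\psi$ and $|\arg(\eta_l\mu_l)|\le\psi$ on the cone. Put $\eta_j=1$. The equation $x'=-\mu_lx+f$ is solved by
\begin{equation*}
(I_lf)(u)=\eta_l\int_0^\infty\exp\Bigl(-\int_{u-t\eta_l}^u\mu_l\Bigr)f(u-t\eta_l)\dd t .
\end{equation*}
Call the index $l$ fast if exactly one of $l,j$ is $0$, and slow otherwise. The matrix $J$ only couples fast components with slow ones. The exponential in $I_l$ has modulus at most $1$, and at most $e^{-c\kappa t}$ if $l$ is fast. Moreover $w(u-t\eta_l)\ge(w(u)+t)\cos\psi$. For $\alpha\in\{0,2/3\}$ it follows that
\begin{equation}\label{Ibounds}
\begin{aligned}
|I_lf|&\le C\kappa^{-1}w^{\alpha-1}&&\text{if $l$ is fast and }|f|\le w^{\alpha-1},\\
|I_lf|&\le Cw^{\alpha-1}&&\text{if $l$ is slow and }|f|\le w^{\alpha-2}.
\end{aligned}
\end{equation}
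Let $(Tx)_l=I_l(h(Jx)_l)$ and $\|x\|_\alpha=\sup w^{1-\alpha}|x|$. By \eqref{Ibounds} and $w\ge\delta$, the slow part of $Tx$ has norm at most $C\|x\|_\alpha$ and the fast part has norm at most $C\|x\|_\alpha/(\kappa\delta)$. Since $T$ exchanges fast and slow components, $\|T^2\|\le C/(\kappa\delta)$. Thus $\|(1-T)^{-1}\|\le C$ in both norms once $\kappa\delta\ge R$. As $\|Te_j\|_0\le C/\kappa$, the function $y=e_j+(1-T)^{-1}Te_j$ is a solution with the stated bound. The estimates leave room for small changes of $k$ and $\gamma$ with the same $\eta_l$, and the Neumann series converges uniformly. This gives the holomorphic dependence.

Conversely, let $y$ be a bounded solution with $y_j\to1$. For $l\ne j$ the function $\Re(\eta_l\mu_l)$ has a positive lower bound, because $\mu_l$ is $k\lambda_\pm$, $-k\lambda_+$ or $-2ik$. Hence $y_l=I_l(h(Jy)_l)$. The fast components are therefore $O(1/w)$, and then so are the slow components of $y-e_j$. Thus $y=e_j+Ty$ with $\|y-e_j\|_0<\infty$, which determines $y$. This argument works on any translate of $K$ inside the cone.

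For (ii), the difference $x=y-y^\circ$ satisfies $x_l=(Tx)_l+I_lf_l$, where
\begin{equation*}
f_l=-(\mu_l-\mu_l^\circ)y_l^\circ+(h-h^\circ)(Jy^\circ)_l .
\end{equation*}
If $l$ is fast, then $|f_l|\le CC_1w^{-1/3}$ by (i). If $l$ is slow, then $\mu_l=\mu_l^\circ$ and $|f_l|\le CC_1\kappa^{-1}w^{-4/3}$. Now \eqref{Ibounds} with $\alpha=2/3$ gives $\|x\|_{2/3}\le CC_1/\kappa$.
\end{proof}

Solutions of the adjoint equation on the opposite cone $u_0-K$ are obtained by reflection. Let $P=\diag(1,-1,-1)$, so that $PJP=-J$. If $\check Y$ solves \eqref{system} with the coefficients $h(-u)$ and $\gamma(-u)$, then
\begin{equation}\label{reflection}
\tilde Y(u)=P\,\check Y(-u)
\end{equation}
solves \eqref{adjoint}.

\section{Transition probabilities}

We first treat rates of finite smoothness (Theorem~\ref{thm:smooth}), which also defines the coefficients $c_j$. The main result (Theorem~\ref{thm:analytic}) is stated in Section~\ref{sec:analytic}. It is deduced there from an integral formula for the remainder, which we prove in Section~\ref{sec:remainder}.

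\subsection{Differentiable rates}

Let $\|\gamma\|_n=\max_{j\le n}\sup_s g^j|\partial_s^j\gamma_s|$. Define vectors $r_j$ in the range of $\Pi$, and scalars $\sigma_j$, by
\begin{equation}\label{recursion}
\Lambda r_1=-h\one,\qquad \Lambda r_{j+1}=-r_j'-\sum_{l=1}^{j-1}\sigma_lr_{j-l},\qquad \sigma_j=h\,\one\cdot r_j .
\end{equation}
Note that $r_j$ contains derivatives of $\gamma$ up to order $j-1$.

\begin{theorem}\label{thm:smooth}
Let $n\ge1$ and let $\gamma_s\ge0$ be of class $C^n$ with $\|\gamma\|_n\le B$. There are real numbers $c_0,\dots,c_{n-1}$, which depend on the rate but not on $k$ or $n$, such that
\begin{equation*}
p=e^{-\xi}+p_n+R,\qquad |R|\le C\|\gamma\|_n\,k^{-2n}\qquad(k\ge k_1),
\end{equation*}
with $p_n$ as in \eqref{pn}. The constants $C$ and $k_1$ depend only on $n$ and $B$. The coefficient $c_0$ is given by \eqref{c0}, and
\begin{equation}\label{c1}
c_1=\int_{-\infty}^\infty\Bigl(2h^4\,\Re\lambda_+^{-1}\,\Re\lambda_+^{-2}-\Re\frac{((h/\lambda_+)')^2}{\lambda_+}\Bigr)\dd u .
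\end{equation}
If $n\ge2j+1$, then $c_j=-\frac12\int\sigma_{2j+1}\dd u$.
\end{theorem}

The case $n=1$ gives \eqref{FHformula}, with $\|\gamma\|_1$ in the error, for rates with a single derivative. Under the hypotheses of \cite{FH} we may take $n=2$ and obtain
\begin{equation*}
p=e^{-\xi}+\frac{c_0}{k}-\frac{c_0^2}{k^2}+\frac{c_1+\frac23c_0^3}{k^3}+O\Bigl(\frac{\|\gamma\|_2}{k^4}\Bigr).
\end{equation*}
For a constant rate,
\begin{equation*}
c_0=\frac{2\gamma}{3(1+\gamma^2)},\qquad c_1=\frac{16\gamma(19-\gamma^2)}{315(1+\gamma^2)^3}.
\end{equation*}

\begin{proof}
We have $\epsilon=1/k$, and the $u$-derivatives of $\gamma$ up to order $n$ are bounded by $C\|\gamma\|_n$. Put
\begin{equation*}
y=e_0+\sum_{j=1}^n\epsilon^jr_j,\qquad\sigma=\sum_{j=1}^n\epsilon^j\sigma_j .
\end{equation*}
By \eqref{recursion},
\begin{equation*}
y'-Ly=-\sigma y+\varrho,\qquad \varrho=\epsilon^nr_n'+\sum_{\substack{1\le j,l\le n\\ j+l\ge n}}\epsilon^{j+l}\sigma_jr_l=O(\epsilon^n\jap u^{-3/2}).
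\end{equation*}
Let $\tilde y,\tilde\varrho$ be obtained from $y,\varrho$ by the substitution $\epsilon\to-\epsilon$, which turns $L$ into $-L^T$. Then $\tilde y\cdot y=1+O(\epsilon^2\jap u^{-3})$. Define
\begin{equation}\label{nu}
\nu=\frac{\tilde y\cdot(Ly-y')}{\tilde y\cdot y}=\sigma-\frac{\tilde y\cdot\varrho}{\tilde y\cdot y},\qquad\Phi(\epsilon)=\int_{-\infty}^\infty\nu\dd u .
\end{equation}
The second form of $\nu$ shows that $\Phi$ is holomorphic and bounded in a disc around $\epsilon=0$ whose radius depends only on $n$ and $B$. The first form gives $\nu(\epsilon)+\nu(-\epsilon)=-(\log\tilde y\cdot y)'$. Hence $\Phi$ is odd. We define $-2c_j$, for $j<n$, to be its Taylor coefficient of order $2j+1$. It is real, because the two components of each $r_j$ are complex conjugates.

Consider the approximate solutions
\begin{equation*}
X=\exp\Bigl(\int_{-\infty}^u\nu\Bigr)y,\qquad \tilde X=\exp\Bigl(-\int_u^\infty\nu(-\epsilon)\Bigr)\tilde y
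\end{equation*}
of \eqref{system} and \eqref{adjoint}. The defect of the first one is
\begin{equation*}
d=X'-LX=\exp\Bigl(\int_{-\infty}^u\nu\Bigr)\Bigl(\varrho-\frac{\tilde y\cdot\varrho}{\tilde y\cdot y}\,y\Bigr),
\end{equation*}
and $\tilde d=\tilde X'+L^T\tilde X$ has the analogous form. Both are $O(\epsilon^n\jap u^{-3/2})$, and $\tilde X\cdot d=0$. Duhamel's formula gives
\begin{gather*}
X(T)-U(T,-T)X(-T)=\int_{-T}^TU(T,u)\,d(u)\dd u,\\
U(T,u)^T\tilde X(T)=\tilde X(u)+\int_u^TU(u',u)^T\tilde d(u')\dd u'.
\end{gather*}
We multiply the first identity by $\tilde X(T)$, insert the second, and let $T\to\infty$. By \eqref{Z},
\begin{equation}\label{stationary}
1-2p=e^{\Phi}-Q,\qquad Q=\iint_{u<u'}\tilde d(u')\cdot U(u',u)\,d(u)\dd u\dd u'.
\end{equation}
In particular $Q=O(\epsilon^{2n})$.

It remains to extract the factor $\|\gamma\|_n$. We mark the quantities belonging to $\gamma=0$ by a superscript $H$. All expressions above, except $U$, depend smoothly on $\gamma,\dots,\gamma^{(n)}$. Thus $|\Phi-\Phi^H|\le C\|\gamma\|_n$ in the disc, and
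\begin{equation*}
|d-d^H|+|\tilde d-\tilde d^H|\le C\|\gamma\|_n\epsilon^n\jap u^{-3/2}.
\end{equation*}
Replacing $d,\tilde d$ by $d^H,\tilde d^H$ in $Q$ therefore costs $O(\|\gamma\|_n\epsilon^{2n})$. The functions $d^H$, $(d^H)'$ and $\tilde d^H$ are $O(\epsilon^n\jap u^{-5/2})$. By Duhamel's formula for $U-U^H$, replacing $U$ by $U^H$ then costs
\begin{equation}\label{cost}
k\,\Bigl|\int_{-\infty}^\infty\gamma(t)\,\tilde V(t)\cdot\Pi V(t)\dd t\Bigr|,
\end{equation}
where
\begin{equation*}
V(t)=\int_{-\infty}^tU^H(t,u)\,d^H(u)\dd u,\qquad \tilde V(t)=\int_t^\infty U(u',t)^T\tilde d^H(u')\dd u'.
\end{equation*}
Clearly $|V|\le C\epsilon^n$ and $|\tilde V(t)|\le C\epsilon^n\jap{\max(t,0)}^{-3/2}$. Moreover $V_\pm'=\mp ikV_\pm+f_\pm$ with $f_\pm=d_\pm^H-hV_0$. Since $V_0'=O(\epsilon^n\jap u^{-3/2})$, we have $f_\pm'=O(\epsilon^n\jap u^{-5/2})$. An integration by parts gives
\begin{equation*}
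|V_\pm(t)|\le\frac2k\int_{-\infty}^t|f_\pm'|\le C\epsilon^{n+1}\jap{\min(t,0)}^{-3/2}.
\end{equation*}
So \eqref{cost} is $O(\epsilon^{2n}\sup\gamma)$, and $Q-Q^H=O(\|\gamma\|_n\epsilon^{2n})$.

The Landau-Zener formula and \eqref{stationary} give $1-2e^{-\xi}=e^{\Phi^H}-Q^H$. Hence $\Phi^H=O(\epsilon^{2n})$, and Cauchy's estimates yield
\begin{equation*}
\Phi-\Phi^H=-2\sum_{j<n}c_j\epsilon^{2j+1}+O(\|\gamma\|_n\epsilon^{2n+1}).
\end{equation*}
Therefore $e^\Phi-e^{\Phi^H}=-2p_n+O(\|\gamma\|_n\epsilon^{2n})$. Subtracting the two versions of \eqref{stationary} proves the estimate for $R$.

The $c_j$ do not depend on $n$, because asymptotic expansions are unique. By \eqref{nu}, $\nu=\sigma+O(\epsilon^{n+1}\jap u^{-3})$. This gives the last claim, and with $\sigma_1=-2h^2\Re\lambda_+^{-1}$ it gives \eqref{c0}. For $n=2$ the coefficient of $\epsilon^3$ in $\nu$ is $r_1\cdot(r_2'+\sigma_1r_1)$, and an integration by parts gives \eqref{c1}.
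\end{proof}

The order $k^{-2n}$ of the uniform bound cannot be improved. It is attained by rates that oscillate at the Bohr frequency.

\begin{proposition}\label{prop:sharp}
Let $n\ge2$, let $\chi\ge0$ be a nonzero smooth function of compact support, and let $\gamma(u)=k^{-n}\chi(u)(1+\cos ku)$. Then $\|\gamma\|_n$ stays bounded as $k\to\infty$, and the remainder in Theorem~\ref{thm:smooth} is
\begin{equation*}
R=-\frac18\Bigl(\int h\chi\dd u\Bigr)^2k^{-2n}+o(k^{-2n}).
\end{equation*}
\end{proposition}

\begin{proof}
By \eqref{stationary} and the oddness of $\Phi$, we have $R=Q/2+O(\epsilon^{2n+1})$. Here $\gamma^{(j)}=O(\epsilon)$ for $j<n$, and $\gamma^{(n)}=\chi\cos(ku+n\pi/2)+O(\epsilon)$. The term of $r_n'$ that contains $\gamma^{(n)}$ has the components $(-\lambda_\pm)^{-n-1}h\gamma^{(n)}$. Hence, up to errors that are $O(\epsilon^{n+1})$ in $L^1$, we have $d_0=0$, $\tilde d=(-1)^nd$ and
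\begin{equation*}
d_\pm=\epsilon^n\bigl(v_\pm+(\mp i)^{-n-1}h\chi\cos(ku+n\pi/2)\bigr),
\end{equation*}
with $v_\pm\in L^1$ independent of $\epsilon$. Next, $U-U^H=O(k\int\gamma)=O(\epsilon)$. By the usual adiabatic theorem \cite{Ka}, which here is one integration by parts,
\begin{equation*}
U^H(u',u)=\diag\bigl(1,e^{-ik(u'-u)},e^{ik(u'-u)}\bigr)+O(\epsilon).
\end{equation*}
We insert this in $Q$. By the Riemann-Lebesgue lemma only the non-oscillating terms contribute at order $\epsilon^{2n}$. Each of the two components gives $-\frac14\epsilon^{2n}\iint_{u<u'}(h\chi)(u)(h\chi)(u')$, so that $Q=-\frac14\epsilon^{2n}(\int h\chi)^2+o(\epsilon^{2n})$.
\end{proof}

\subsection{Analytic rates}\label{sec:analytic}

We call a rate \emph{\textbf{admissible}}, with bound $B\ge1$, if it extends holomorphically to $G$ and satisfies there
\begin{equation}\label{admissible}
|\gamma_s|+g|\dot\gamma_s|\le B,\qquad |\Im\gamma_s|\le1-1/B .
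\end{equation}
The second condition keeps $\gamma_s\pm i$ away from zero, so that the two nonzero eigenvalues of $\mathcal L_s$ vanish only where the gap does. Constant rates are admissible. So are all small positive multiples of a rate that is holomorphic and bounded on $G$ together with its derivative. By Cauchy's estimates, Theorem~\ref{thm:smooth} applies to an admissible rate for every $n$.

Two numbers enter the result. The first is an average of the rate between the complex crossings,
\begin{equation*}
\beta=\frac2{\pi g^2}\int_{-g}^g\gamma_{iv}\sqrt{g^2-v^2}\dd v .
\end{equation*}
It is real because $\gamma_{\bar s}=\overline{\gamma_s}$. We put
\begin{equation}\label{A}
A=-\int_{-u_c}^{u_c}\lambda_+\dd u=\frac\pi2(1-i\beta),\qquad\varphi=\arctan\beta .
\end{equation}
The second number depends on the values $\gamma_{\pm ig}$, which exist as limits by \eqref{admissible}. For $|\Im z|<1$ let $\zeta_z(r)$ be the solution of
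\begin{equation}\label{heun}
\frac{\mathrm{d}}{\mathrm{d}r}\Bigl(r\frac{\mathrm{d}\zeta}{\mathrm{d}r}\Bigr)=-\frac1{18}\Bigl(\frac1{1-r}+\frac1{\varkappa-r}\Bigr)\zeta,\qquad\varkappa=\frac{z-i}{z+i},
\end{equation}
that is holomorphic at $r=0$ with $\zeta(0)=1$, and set
\begin{equation}\label{M}
M=\frac{\pi^2}9\,\zeta_{\gamma_{ig}}(1)\,\zeta_{\gamma_{-ig}}(1).
\end{equation}
In Appendix~\ref{app:heun} we show that $\zeta_z(1)$ exists and is holomorphic in $z$, that $\zeta_0(1)=3/\pi$, and that $|\zeta_z(1)-1|<1/5$ for real $z$. Thus $M=1+O(|\gamma_{ig}|)$, and $M\ne0$ whenever $\gamma_{ig}$ is real.

\begin{theorem}\label{thm:analytic}
Let the rate be admissible with bound $B$, and let $N$ be an integer with $|2N-\xi|\le2$. Then, for $k\ge k_1$,
\begin{equation}\label{main}
p=p_N+e^{-\xi}\Bigl(\Re\bigl(Me^{i\beta\xi}\bigr)\erfc\bigl(\beta\sqrt{\xi/2}\,\bigr)+R\Bigr),\qquad|R|\le C\xi^{-1/2}.
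\end{equation}
The constants $C$ and $k_1$ depend only on $B$.
\end{theorem}

\begin{corollary}\label{cor:constant}
For constant rates, \eqref{intro2} holds for all $\gamma\ge0$ and $k\ge k_1$. Both $k_1$ and the constant in the error are absolute.
\end{corollary}

The average $\beta$ can be negative although the rate is not. An example is $\gamma s^2/(s^2+4g^2)$ with small $\gamma>0$. The complementary error function then tends to $2$, so an oscillating term of size $e^{-\xi}$ persists at fixed dephasing. If $\beta>0$ is fixed, the term disappears. The next theorem identifies what takes its place.

\begin{theorem}\label{thm:fixed}
Fix an admissible rate with $\Re\gamma_s\ge0$ on $G$ and $\beta>0$, for instance a positive constant. Then, as $n\to\infty$,
\begin{equation}\label{largeorder}
c_n=\frac2\pi\,\frac{(2n)!}{|A|^{2n+1}}\Bigl(\Im\bigl(Me^{i(2n+1)\varphi}\bigr)+O(n^{-2/3})\Bigr).
\end{equation}
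Let $\xi_\beta=\xi\sqrt{1+\beta^2}$ and $|2N-\xi_\beta|\le2$. Then, as $k\to\infty$,
\begin{equation}\label{fixed}
p=p_N+\sqrt{\frac2{\pi\xi_\beta}}\;\frac{e^{-\xi_\beta}}{\sin\varphi}\Bigl(\Re\bigl(Me^{2iN\varphi}\bigr)+O(\xi^{-1/2})\Bigr).
\end{equation}
\end{theorem}

Since $0<2\varphi<\pi$, the real part in \eqref{fixed} cannot be small for two consecutive values of $N$ unless $M=0$, and likewise for the imaginary part in \eqref{largeorder}. For every constant $\gamma>0$ the series therefore diverges, and the exponent $\xi\sqrt{1+\gamma^2}$ is exact.

All three statements follow from one formula for
\begin{equation*}
R_N=-\frac12\log(1-2p)-\sum_{n<N}c_nk^{-2n-1}.
\end{equation*}
It involves an angle $\theta\in(0,\pi/2)$ and a set $\mathcal S$ of complex numbers $q$, which we choose in one of three ways.
\begin{enumerate}
\item[(I)] The rate is admissible, $\theta=\theta(B)$ is so small that $4\theta\le\arg(\gamma_s+i)\le\pi-4\theta$ on $G$, and $\mathcal S=\{|\arg q|\le\theta\}$.
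\item[(II)] The rate is as in Theorem~\ref{thm:fixed}, $\theta=\varphi$, and $\mathcal S=\{0\le\arg q\le\varphi\}$.
\item[(III)] The rate is a constant $\gamma\ge1$, $\theta=\varphi$, and $\mathcal S=\{\arg q=\varphi\}$.
\end{enumerate}
In each case $\Re(Aq)\ge c|Aq|$ on $\mathcal S$. In case (I) this holds because $A=-\frac{i\pi}2(\beta+i)$ and $\beta+i$ is an average of values of $\gamma_s+i$.

\begin{proposition}\label{prop:remainder}
In each case there are a number $k_0$ and a bounded holomorphic function $m$ on $\mathcal S\cap\{|q|\ge k_0\}$ with the following properties. Let $\mathcal C$ be the ray $\arg q=\theta$, $|q|\ge k_0$, oriented outwards. For $k\ge2k_0$ and $N\ge0$ we have $p=O(1/k)$ and
\begin{align}
c_N&=\frac2\pi\Im\int_{\mathcal C}q^{2N}e^{-Aq}m(q)\dd q+O(k_0^{2N+1}),\label{cN}\\
R_N&=\frac2\pi\Im\int_{\mathcal C}\Bigl(\frac qk\Bigr)^{2N}\frac{k\,e^{-Aq}m(q)}{k^2-q^2}\dd q+O\bigl((k_0/k)^{2N+1}\bigr).\label{RN}
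\end{align}
In cases (I) and (II),
\begin{equation}\label{mM}
m(q)=M+O(|q|^{-2/3}).
\end{equation}
No constant depends on $k$ or $N$. The constants depend only on $B$ in case (I) and are absolute in case (III).
\end{proposition}

In the proofs below $N\ge c\,k$, so the last term of \eqref{RN} is smaller than every exponential in $k$. Also
\begin{equation}\label{convert}
p-p_N=\tfrac12(1-2p)(e^{2R_N}-1)=R_N\bigl(1+O(1/k)\bigr)
\end{equation}
as soon as $R_N=O(1/k)$. It is thus enough to evaluate the integral in \eqref{RN}.

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
We use case (I) and move $\mathcal C$ to the half-line $[k_0,\infty)$, indented to pass above $q=k$. The arc on $|q|=k_0$ contributes only to the error in \eqref{RN}. With $q=k\tau$,
\begin{equation*}
R_N=\Im\,\frac2\pi\int_{k_0/k}^\infty\tau^{2N}e^{-\xi(1-i\beta)\tau}\,\frac{m(k\tau)}{1-\tau^2}\dd\tau+O(e^{-2\xi}).
\end{equation*}
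By Cauchy's estimates, the derivative of $m(k\tau)$ is bounded on $[1/2,3/2]$. Lemma~\ref{lem:gauss} in Appendix~\ref{app:gauss} then gives
\begin{equation*}
R_N=e^{-\xi}\Bigl(\Re\bigl(m(k)e^{i\beta\xi}\bigr)\erfc\bigl(\beta\sqrt{\xi/2}\,\bigr)+O(\xi^{-1/2})\Bigr).
\end{equation*}
The theorem follows from \eqref{mM} and \eqref{convert}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
Here $\beta=\gamma$. For $\gamma\le1$ we apply Theorem~\ref{thm:analytic} with $B=1$. We may replace $M$ by $1$, because $|M-1|\le C\gamma$ and $\gamma\erfc(\gamma\sqrt{\xi/2})\le C\xi^{-1/2}$.

For $\gamma\ge1$ we use case (III). On $\mathcal C$ we have $Aq=|Aq|\ge\frac\pi2|q|$ and $|k^2-q^2|\ge k^2\sin\varphi\ge k^2/\sqrt2$. Hence
\begin{equation*}
|R_N|\le C\,(2N)!\,\xi^{-2N-1}+Ce^{-2\xi}\le C\xi^{-1/2}e^{-\xi}
\end{equation*}
by Stirling's formula. The error function in \eqref{intro2} is $O(\xi^{-1/2})$ as well.
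\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We use case (II) and write $q=te^{i\varphi}/|A|$ on $\mathcal C$, so that $Aq=t$. Inserting \eqref{mM} in \eqref{cN} gives \eqref{largeorder}. The integral in \eqref{RN} becomes
\begin{equation*}
\frac{e^{i(2N+1)\varphi}}{\xi_\beta^{2N+1}}\int_{k_0|A|}^\infty\frac{M+O(t^{-2/3})}{1-e^{2i\varphi}(t/\xi_\beta)^2}\;t^{2N}e^{-t}\dd t .
\end{equation*}
The function $x\mapsto(1-e^{2i\varphi}x^2)^{-1}$ is bounded and Lipschitz on $[0,\infty)$. Under the probability measure $t^{2N}e^{-t}\dd t/(2N)!$ the mean of $|t/\xi_\beta-1|$ is $O(\xi^{-1/2})$. So the expression equals
\begin{equation*}
\frac{(2N)!}{\xi_\beta^{2N+1}}\Bigl(\frac{iMe^{2iN\varphi}}{2\sin\varphi}+O(\xi^{-1/2})\Bigr).
\end{equation*}
By Stirling's formula the prefactor is $\sqrt{2\pi/\xi_\beta}\,e^{-\xi_\beta}(1+O(1/\xi))$. Now \eqref{fixed} follows from \eqref{RN} and \eqref{convert}.
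\end{proof}

\subsection{The formula for the remainder}\label{sec:remainder}

In this section $k$ is complex and $|k|\ge k_0$, with $k_0$ large. We first choose the parameters of Lemma~\ref{lem:jost}, so that $\theta+\psi\ge\pi/2$ and so that condition (b) holds on all of $\Omega$, for $j=0$ when $|\arg k|\le\theta$ and for $j=+$ when $k\in\mathcal S$. Recall that the numbers $\mu_l$ are $k\lambda_\pm$ for $j=0$, and $-k\lambda_+$ and $-2ik$ for $j=+$.
\begin{enumerate}
\item[(I)] Each $\arg\mu_l$ lies in $[3\theta,\pi-3\theta]$ or in the negative of this interval. Take $\psi=\pi/2-\theta$ and $\kappa=|k|$.
\item[(II)] Since $c\le\pm\arg\lambda_\pm\le\pi/2$, each $\arg\mu_l$ varies by at most $\pi/2$ and stays in a fixed compact subset of $(-\pi,\pi)$. Take $\psi$ close to $\pi/2$ and $\kappa=|k|$.
\item[(III)] Each $\mu_l$ is constant and $|\arg\mu_l|\le\pi/2$. Take $\psi=\pi/4$ and $\kappa=|k|\sqrt{1+\gamma^2}$.
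\end{enumerate}

Let $u_0$ be imaginary with $|u_0|\le\pi/4-\delta$. On $u_0+K$ we have $|u\mp u_c|\ge c\,w(u)$, so condition (a) holds by Lemma~\ref{lem:geometry}. The solutions that Lemma~\ref{lem:jost} provides for different $u_0$ agree, since two translates of $K$ intersect in a third one. With $\phi_0=0$ and $\phi_+=\int_0^u\lambda_+$ we thus obtain solutions
\begin{equation*}
Y^j=e^{-k\phi_j}y^j,\qquad\tilde Y^j=e^{k\phi_j}\tilde y^j,\qquad j\in\{0,+\},
\end{equation*}
of \eqref{system} and \eqref{adjoint}. They extend to $\Omega$, and $y^j\to e_j$ in $K$, while $\tilde y^j\to e_j$ in $-K$. The second family is defined through \eqref{reflection} by $\tilde Y^j(u)=P_{jj}P\check Y^j(-u)$, where a check marks the objects belonging to the rate $\gamma(-u)$. The \emph{\textbf{scattering amplitudes}}
\begin{equation*}
S_{jl}=\tilde Y^j\cdot Y^l
\end{equation*}
are independent of $u$ and holomorphic in $k$. From the definition of $\tilde Y^j$, and by evaluating at $u_0=0$, we get
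\begin{equation}\label{Sbasic}
S_{0+}=-\check S_{+0},\qquad S_{00}=1+O(1/\kappa),\qquad S_{++}=1+O(1/\kappa).
\end{equation}
For $k>0$ we have $Y^0(-T)\to e_0$ and $\tilde Y^0(T)\to e_0$, and $U$ is a contraction. So \eqref{Z} gives
\begin{equation}\label{S00}
S_{00}=1-2p\qquad(k>0).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:remainder}]
The bound $p=O(1/k)$ follows from \eqref{Sbasic} and \eqref{S00}. Lemma~\ref{lem:D} below provides a function $D$ on the sector $\theta\le\arg q\le\pi-\theta$. For $|q|\ge k_0$ put
\begin{equation*}
F(q)=\begin{cases}-\frac12\log S_{00}(q),&|\arg q|<\theta,\\[2pt] -\frac12\log D(q),&\theta<\arg q<\pi-\theta,\end{cases}
\end{equation*}
and extend $F$ to the two opposite sectors as an odd function. Then $F=O(1/|q|)$. It is real on the real axis by \eqref{S00}, and imaginary on the imaginary axis by Lemma~\ref{lem:D}. Hence $F(\bar q)=\overline{F(q)}$ by Schwarz reflection. By the same lemma, the value of $F$ below $\mathcal C$ exceeds the value above $\mathcal C$ by
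\begin{equation}\label{jump}
\omega=\frac12\log\Bigl(1-\frac{S_{0+}S_{+0}}{S_{00}S_{++}}\Bigr).
\end{equation}
Lemma~\ref{lem:jump} below shows that $m(q)=e^{Aq}\omega(q)$ is bounded on $\mathcal S$ and satisfies \eqref{mM}.

For real $k\ge2k_0$ we integrate $kF(q)/(q^2-k^2)$ around the four sectors. The residues at $\pm k$ add up to $F(k)$. Opposite rays contribute equally, and conjugate rays contribute complex conjugate amounts. Therefore
\begin{equation*}
F(k)=\frac2\pi\Im\int_{\mathcal C}\frac{k\,\omega(q)}{k^2-q^2}\dd q+\frac1{2\pi i}\oint_{|q|=k_0}\frac{k\,F(q)}{k^2-q^2}\dd q .
\end{equation*}
Now insert
\begin{equation*}
\frac k{k^2-q^2}=\sum_{n<N}\frac{q^{2n}}{k^{2n+1}}+\Bigl(\frac qk\Bigr)^{2N}\frac k{k^2-q^2}.
\end{equation*}
For fixed $N$ the last term contributes $O(k^{-2N-1})$. We have thus obtained an asymptotic expansion of $F(k)=-\frac12\log(1-2p)$, and its coefficients must be the $c_n$ of Theorem~\ref{thm:smooth}. This proves \eqref{cN} and \eqref{RN}, where the error terms come from the circle.
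\end{proof}

\begin{lemma}\label{lem:D}
There is a holomorphic function $D(k)=1+O(1/|k|)$ on $\theta\le\arg k\le\pi-\theta$, $|k|\ge k_0$, such that $|D|=1$ on the imaginary axis and
\begin{equation}\label{schur}
D=S_{00}-\frac{S_{0+}S_{+0}}{S_{++}}\qquad\text{for }\arg k=\theta .
\end{equation}
\end{lemma}

\begin{proof}
We restrict \eqref{system} to the line $u=it/k$, $t\in\mathbb R$. Its half $t\le0$ lies in $K$ and its half $t\ge0$ lies in $-K$, because $\theta+\psi\ge\pi/2$. On this line the equation reads
\begin{equation*}
\frac{\mathrm{d}W}{\mathrm{d}t}=(-i\Lambda+\hat hJ)W,\qquad\hat h(t)=\frac ik\,h(it/k).
\end{equation*}
By Lemma~\ref{lem:geometry}, $\|\hat h\|_{L^1}\le C$ and $\|\hat h\|_{L^\infty}\le C/|k|$. By \eqref{admissible},
\begin{equation*}
\Re(i\lambda_+)\le-c,\qquad\Re(i\lambda_-)\ge c,
\end{equation*}
where $c=1$ for constant rates. Consider the integral equations
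\begin{equation}\label{W}
\begin{gathered}
W_0(t)=1+\int_{-\infty}^t\hat h\,(W_++W_-)\dd t',\\
W_-(t)=-\int_{-\infty}^te^{-i\int_{t'}^t\lambda_-}\,\hat hW_0\dd t',\qquad
W_+(t)=\int_t^\infty e^{i\int_t^{t'}\lambda_+}\,\hat hW_0\dd t'.
\end{gathered}
\end{equation}
The last two give $\|W_\pm\|_{L^\infty}\le C\|W_0\|_{L^\infty}/|k|$. Hence the first is a fixed point equation for $W_0$ with contraction constant $O(1/|k|)$. Its solution is holomorphic in $k$, and $W_\pm\to0$ at both ends of the line. We define $D=W_0(+\infty)$.

If $k$ is imaginary, then $\hat h$ and $\gamma$ are real on the line, and differentiation shows that $|W_0|^2+2\Re(W_+\overline{W_-})$ is constant. Thus $|D|=1$.

Let now $\arg k=\theta$. Since $k\phi_+=\int_0^ti\lambda_+\dd t'$, we have $Y^+\to0$ as $t\to-\infty$ and $\tilde Y^+\to0$ as $t\to+\infty$. Choose $a$ such that $X=W-Y^0-aY^+$ has $X_+(0)=0$. This is possible because $Y^+_+(0)=1+O(1/\kappa)$. Then $X\to0$ as $t\to-\infty$. So on $t\le0$ it solves the homogeneous version of \eqref{W}, with $\int_t^\infty$ replaced by $\int_t^0$, and the contraction property gives $X=0$. We multiply $W=Y^0+aY^+$ by $\tilde Y^+$ and by $\tilde Y^0$ and let $t\to+\infty$. This yields $0=S_{+0}+aS_{++}$ and $D=S_{00}+aS_{0+}$, which is \eqref{schur}.
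\end{proof}

\begin{lemma}\label{lem:jump}
The function \eqref{jump} is holomorphic for $k\in\mathcal S$, $|k|\ge k_0$, and $|\omega(k)|\le C|e^{-Ak}|$. In cases (I) and (II), $\omega(k)=e^{-Ak}(M+O(|k|^{-2/3}))$.
\end{lemma}

\begin{proof}
We evaluate $S_{+0}$ at $u_0=u_c-i\delta$ with $\delta=R/\kappa$:
\begin{equation}\label{Splus}
S_{+0}=e^{k\phi_+(u_0)}\;\tilde y^+(u_0)\cdot y^0(u_0).
\end{equation}
The product is bounded by Lemma~\ref{lem:jost}(i), and $|k(\phi_+(u_0)-\phi_+(u_c))|\le C$. Thus $|S_{+0}|\le C|e^{k\phi_+(u_c)}|$, and the same holds for the reflected rate. By \eqref{A},
\begin{equation*}
\phi_+(u_c)+\check\phi_+(u_c)=\phi_+(u_c)-\phi_+(-u_c)=-A .
\end{equation*}
Together with \eqref{Sbasic} this gives $|S_{0+}S_{+0}|\le C|e^{-Ak}|$. The right side is small for $|k|\ge k_0$, and the first claim follows.

In cases (I) and (II) we compare with the model
\begin{equation}\label{model}
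h^\circ=\frac b{u-u_c},\qquad\gamma^\circ=z,\qquad\phi_+^\circ=(z+i)(u-u_c),
\end{equation}
where $z=\gamma_{ig}$. By \eqref{local} and \eqref{admissible}, the hypotheses of Lemma~\ref{lem:jost}(ii) hold on both cones $u_0\pm K$ with a bounded $C_1$. So the two vectors in \eqref{Splus} differ from those of the model by $O(|k|^{-1}\delta^{-1/3})=O(|k|^{-2/3})$. Likewise
\begin{equation*}
k\bigl(\phi_+(u_0)-\phi_+(u_c)-\phi_+^\circ(u_0)\bigr)=O(|k|\delta^{5/3})=O(|k|^{-2/3}).
\end{equation*}
Hence $S_{+0}=e^{k\phi_+(u_c)}(S^\circ(z)+O(|k|^{-2/3}))$, where $S^\circ(z)$ is the corresponding amplitude of the model. In Appendix~\ref{app:stokes} we show that
\begin{equation}\label{stokes}
S^\circ(z)=-\frac{\sqrt2\,\pi}3\,\zeta_z(1).
\end{equation}
For $\check S_{+0}$ the same holds with $z=\gamma_{-ig}$. By \eqref{Sbasic} and \eqref{M} we conclude that $-S_{0+}S_{+0}=e^{-Ak}(2M+O(|k|^{-2/3}))$, which proves the second claim.
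\end{proof}

\section{Extensions}\label{sec:ext}

In the model of \cite{AFGG11} the coherences decay at a fixed rate $\Gamma$, that is, $\gamma_s=\Gamma/\Delta_s$. Theorem~\ref{thm:smooth} applies to it for every $n$. Theorem~\ref{thm:analytic} does not, because $\gamma_s$ is unbounded at $s=\pm ig$. The singularity is weak, however, and the same law holds for weak dephasing with a larger error.

\begin{proposition}\label{prop:afgg}
There is an absolute constant $\Gamma_0>0$ such that, for $\gamma_s=\Gamma/\Delta_s$ and $|2N-\xi|\le2$,
\begin{equation*}
p=p_N+e^{-\xi}\Bigl(\cos\frac{2g\Gamma}{\epsilon}\,\erfc\frac{2\Gamma}{\sqrt{\pi\epsilon}}+O(\xi^{-1/6})\Bigr)
\end{equation*}
as $k\to\infty$, uniformly in $0\le\Gamma\le\Gamma_0g$.
\end{proposition}

\begin{proof}
Here $\beta=4\Gamma/\pi$, so the main term is that of \eqref{main} with $M=1$. We repeat case (I) with $\theta=\pi/10$, whose condition on $\arg\lambda_\pm$ holds wherever $|\gamma|\le1/4$. By Lemma~\ref{lem:geometry}, $|\gamma(u)|\le C\Gamma\max_\pm|u\mp u_c|^{-1/3}$. For small $\Gamma_0$ we thus have $|\gamma|\le1/4$ on the lines used in Lemma~\ref{lem:D}, and on the cones of Section~\ref{sec:remainder} provided $\delta\ge C_2\Gamma^3$ with a suitable $C_2$. Only Lemma~\ref{lem:jump} has to be changed. There we take $\delta=\max(R/|k|,C_2\Gamma^3)$.

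If $\delta=R/|k|$, we compare with the model \eqref{model} for $z=0$. Lemma~\ref{lem:jost}(ii) applies with $C_1=C(1+\Gamma/\delta)$, and the error in the phase is $O(|k|\Gamma\delta^{2/3})$. If $\delta=C_2\Gamma^3$, then $\Gamma|k|^{1/3}\ge c$, and we just bound \eqref{Splus} by $C|e^{k\phi_+(u_c)}|e^{C\Gamma^3|k|}$. In both cases $S_{0+}S_{+0}$ is exponentially small, and we obtain \eqref{RN} with
\begin{equation}\label{mGamma}
|m(q)-1|\le C\bigl(|q|^{-2/3}+\Gamma|q|^{1/3}\bigr)e^{C\Gamma^3|q|}.
\end{equation}

If $\Gamma\le\xi^{-1/2}$, we apply Lemma~\ref{lem:gauss} as in the proof of Theorem~\ref{thm:analytic} and use $m(k)=1+O(\xi^{-1/6})$. If $\Gamma>\xi^{-1/2}$, we apply that lemma to the constant $1$, and integrate $m-1$ along the ray $\arg q=\varphi$, which lies in $\mathcal S$ for small $\Gamma_0$. On this ray $|k^2-q^2|\ge c\Gamma k^2$, and $Aq-C\Gamma^3|q|\ge\frac\pi2|q|$ because $|A|\ge\frac\pi2+c\Gamma^2$. By \eqref{mGamma} and Stirling's formula, $m-1$ contributes at most
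\begin{equation*}
C\,\Gamma^{-1}\bigl(k^{-2/3}+\Gamma k^{1/3}\bigr)\,\xi^{-1/2}e^{-\xi}\le C\xi^{-1/6}e^{-\xi}.
\end{equation*}
We conclude by \eqref{convert}.
\end{proof}

The range of $\Gamma$ in this proposition contains the whole crossover $\Gamma\sim\sqrt\epsilon$. We do not determine the exponentially small terms for $\Gamma>\Gamma_0g$, nor for other analytic rates that violate \eqref{admissible}. There the complex zeros of $\gamma_s\pm i$ are further degeneracies of $\mathcal L_s$, and they may have to be taken into account.

\appendix
\section{Appendix}

\subsection{}\label{app:geometry}

We prove Lemma~\ref{lem:geometry}. As a function of $s^2$,
\begin{equation*}
u=\frac12\int_0^{s^2}x^{-1/2}(1+x)^{1/2}\dd x
\end{equation*}
is a Schwarz-Christoffel map. It takes the open first quadrant of the $s$-plane conformally onto the polygon that is bounded by $[0,\infty)$, $[0,u_c]$ and $u_c+(-\infty,0]$ and contains the open first quadrant of the $u$-plane. We restrict the inverse to the latter quadrant and reflect it in the real axis and in the segment $(-u_c,u_c)$. This defines $s(u)$ and $\Delta$ on $\Omega$.

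Near $s=i$ we have $\mathrm{d}u=\Delta^2\dd\Delta/s$ and $s=i\sqrt{1-\Delta^2}$. Hence
\begin{equation*}
u-u_c=\frac{\Delta^3}{3i}\bigl(1+O(\Delta^2)\bigr),
\end{equation*}
which gives \eqref{local}. The point $-u_c$ is symmetric, and $|u|\sim|s|^2/2$ at infinity. The bounds on $h$ follow.

Finally, let $u$ move vertically upwards from a point of the positive real axis. Then $s$ moves in the first quadrant with velocity $i/\Delta$. On the line $\Im s=1+\Re s$ we have $\Re\Delta^2=-2\Re s<0$, so the velocity would have its argument in $(0,\pi/4)$ and point into $G$. Therefore $s$ never reaches this line, and $s(\Omega)\subset G$ by symmetry. \qed

\subsection{}\label{app:heun}

We establish the properties of $\zeta_z(1)$ stated after \eqref{M}. For $|\Im z|<1$ we have $\varkappa\notin[0,\infty)$, and \eqref{heun} is equivalent to the Volterra equation
\begin{equation*}
\zeta(r)=1-\frac1{18}\int_0^r\log\frac rt\,\Bigl(\frac1{1-t}+\frac1{\varkappa-t}\Bigr)\zeta(t)\dd t .
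\end{equation*}
For $r\le1$ the kernel is dominated by its value at $r=1$, which is integrable on $(0,1)$. So $\zeta$ is continuous on $[0,1]$ and holomorphic in $z$.

For $z=0$ we have $\varkappa=-1$ and $\zeta(r)={}_2F_1(\frac16,-\frac16;1;r^2)$. By Gauss's formula, $\zeta_0(1)=1/(\Gamma(5/6)\Gamma(7/6))=3/\pi$.

For real $z$ we have $|\varkappa|=1$. The Taylor coefficients $a_n$ of $\zeta$ satisfy $a_0=1$ and
\begin{equation*}
n^2a_n=-\frac1{18}\sum_{l<n}(1+\varkappa^{l-n})\,a_l .
\end{equation*}
Hence $|a_n|\le(9n^2)^{-1}\sum_{l<n}|a_l|$, and
\begin{equation*}
|\zeta_z(1)-1|\le\prod_{n\ge1}\Bigl(1+\frac1{9n^2}\Bigr)-1=\frac{\sinh(\pi/3)}{\pi/3}-1<\frac15 .
\end{equation*}

\subsection{}\label{app:stokes}

We prove \eqref{stokes}. Let $x=u-u_c$. The amplitude $S^\circ=\tilde Y^+\cdot Y^0$ of the model \eqref{model} is formed with the solutions on the cones $x\in-i\delta\pm K$. By uniqueness it does not depend on $\delta$ or $\psi$. It is holomorphic in $k$ and invariant under $(k,x)\to(tk,x/t)$ for $t>0$. So it is independent of $k\in\mathcal S$, and we may take $k>0$. Both sides of \eqref{stokes} are then holomorphic in the strip $|\Im z|<1$, and it suffices to consider imaginary $z$. For such $z$ we choose $k=i/(z+i)>0$. Then $\varkappa<0$ and the model equation is
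\begin{equation*}
xY_0'=b\,(Y_++Y_-),\qquad Y_+'+iY_+=-\frac bxY_0,\qquad Y_-'+i\varkappa Y_-=-\frac bxY_0 .
\end{equation*}

All singular points of \eqref{heun} are regular, and the exponents at $r=1$ are $0$ and $1$. Thus $\zeta$ is holomorphic in the closed first quadrant except at $r=1$, grows at most polynomially, and has $\mathrm{d}\zeta/\mathrm{d}r=O(|\log|1-r||)$ near $r=1$. Define
\begin{equation*}
Y_0=1+\int e^{-irx}\,\frac{\mathrm{d}\zeta}{\mathrm{d}r}\dd r,\qquad Y_+=-b\int\frac{e^{-irx}\zeta}{1-r}\dd r,\qquad Y_-=-b\int\frac{e^{-irx}\zeta}{\varkappa-r}\dd r,
\end{equation*}
where the integrals run from $0$ to $\infty$ along a ray with $\psi<\arg r<\pi/2$. On $-i\delta+K$ they converge, are bounded, and tend to zero at infinity. An integration by parts gives $Y_0=ix\int e^{-irx}\zeta\dd r$, which proves the last two model equations. Another one reduces the first equation to \eqref{heun}, since $b^2=-1/18$. By uniqueness this vector is the solution $Y^0$.

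For $\Im x<0$ and $\Re x<0$ we may turn the ray to the positive real axis, indented to pass above $r=1$. The resulting integrals continue $Y^0$ to the half-plane $\Im x<0$. Let $x=t-i\delta$ and $t\to+\infty$. The components $Y_0$ and $Y_-$ stay bounded. In $Y_+$ we write $\zeta=\zeta(1)+(\zeta-\zeta(1))$. The second part contributes $o(1)$ by the Riemann-Lebesgue lemma. In the first part we move the path into the lower half-plane and collect the residue at $r=1$. This gives
\begin{equation*}
e^{ix}Y_+\to-2\pi ib\,\zeta(1)=-\frac{\sqrt2\,\pi}3\,\zeta(1).
\end{equation*}
On the same half-line $\tilde Y^+=e^{ix}(e_++o(1))$ and $|e^{ix}|$ is constant. This proves \eqref{stokes}. \qed

\subsection{}\label{app:gauss}

\begin{lemma}\label{lem:gauss}
Let $\beta\in\mathbb R$, $|2N-\xi|\le2$ and $0<\tau_0\le1/2$. Let $f$ be continuous on $[\tau_0,\infty)$ with $|f(\tau)|\le C_0e^\tau$, and holomorphic near $[1/2,3/2]$ with $|f'|\le C_0$ on that interval. Then, with a path that passes above $\tau=1$,
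\begin{equation*}
\frac2\pi\int_{\tau_0}^\infty\tau^{2N}e^{-\xi(1-i\beta)\tau}\frac{f(\tau)}{1-\tau^2}\dd\tau=e^{-\xi(1-i\beta)}\Bigl(if(1)\erfc\bigl(\beta\sqrt{\xi/2}\,\bigr)+O(\xi^{-1/2})\Bigr)
\end{equation*}
as $\xi\to\infty$. The constant in the error depends only on $C_0$.
\end{lemma}

\begin{proof}
With $\tau=1+t$ the left side is
\begin{equation*}
-\frac{e^{-\xi(1-i\beta)}}\pi\int_{-\infty}^\infty e^{i\beta\xi t}\,\frac{v(t)}{t+i0}\dd t,\qquad v(t)=\frac{2(1+t)^{2N-\xi}f(1+t)}{2+t}\,e^{-\xi(t-\log(1+t))},
\end{equation*}
where $v=0$ for $t<\tau_0-1$. For $|t|\le1/2$ the function $t-\log(1+t)$ equals $t^2/2+O(t^3)$ and is at least $t^2/3$. Hence
\begin{equation*}
\bigl|v(t)-f(1)e^{-\xi t^2/2}\bigr|\le C\,(|t|+\xi|t|^3)\,e^{-\xi t^2/3}.
\end{equation*}
On $|t|>1/2$ both $|v(t)|$ and $e^{-\xi t^2/2}$ have integrals $O(e^{-c\xi})$. So replacing $v$ by $f(1)e^{-\xi t^2/2}$ changes the integral by $O(\xi^{-1/2})$, uniformly in $\beta$. Finally,
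\begin{equation*}
-\frac1\pi\int_{-\infty}^\infty\frac{e^{i\beta\xi t-\xi t^2/2}}{t+i0}\dd t=i\erfc\bigl(\beta\sqrt{\xi/2}\,\bigr),
\end{equation*}
because both sides equal $i$ at $\beta=0$ and have the derivative $-i\sqrt{2\xi/\pi}\,e^{-\beta^2\xi/2}$.
\end{proof}

\end{document}
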